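\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theorem]{Remark}

\newcommand{\gL}{\Lambda}
\newcommand{\gl}{\lambda}
\newcommand{\go}{\omega}
\newcommand{\gep}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\hal}{\leftharpoonup}
\newcommand{\har}{\rightharpoonup}
\newcommand{\C}{\mathbb C}
\newcommand{\fC}{\mathfrak C}
\newcommand{\LKer}{\operatorname{LKer}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Character tables and left kernels via a sum of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen and Westreich showed that the generalized character table of a semisimple Hopf algebra determines which conjugacy classes lie in the $\go$-left kernel of an irreducible representation. We give a short proof of their theorem, over any algebraically closed field of characteristic $0$ and with no commutativity assumption on the character algebra. It rests on one identity, which writes the gap between an entry of the table and its extremal value as a sum of squares. As an application we prove their analogue of Burnside's theorem on classes of prime power order without separating the triangular and factorizable cases.
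\end{abstract}

\maketitle

\section*{Introduction}

An element of a finite group acts on a representation by a scalar exactly when its character value is as large as possible in modulus. This is how normal subgroups are read off a character table. For a semisimple Hopf algebra $H$ the kernel of a representation $V$ is replaced by Burciu's left kernel \cite{bu1}, which is the case $\go=1$ of the {\bf $\go$-left kernel} of \cite{cw}:
$$\LKer^{\go}_V=\Big\{h\in H\ \Big|\ \sum h_1\ot h_2\cdot v=\go h\ot v\quad\forall v\in V\Big\}.$$
The main theorem of Cohen and Westreich \cite[Th.~3.5]{cw} describes these spaces in terms of the character table of $H$.

Their proof identifies the columns of the table with the irreducible characters of the character algebra $R(H)$, and bounds the entries by a norm estimate of Nichols and Richmond \cite{nr}. It then uses the coset theory of \cite{nr} to grade the Hopf subalgebra generated by a character and to compute how each component acts. Another argument, for $\go=1$ and commutative $R(H)$, was given by Burciu \cite[Th.~5.5]{bu2}. It uses the Burnside--Brauer theorem and the correspondence between Hopf quotients and normal left coideal subalgebras. The proof below uses none of these results. It obtains the defining equation of $\LKer^\go_V$ directly, from the vanishing of a sum of squares.

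\medskip
In \S1 we list the textbook facts that are needed and fix notation. The irreducible modules $V_i$ have characters $\chi_i$ and dimensions $d_i$, and $\chi_a\chi_i=\sum_bN_{ai}^b\chi_b$. To a central primitive idempotent $F_j$ of $R(H)$ correspond a block size $m_j$, a sum of conjugacy classes $\fC^j$, a normalized class sum $\eta_j$ and a positive rational number $c_j$. The character table is $\xi_{ij}=\langle\chi_i,\eta_j\rangle$.

\medskip
In \S2 we prove the identity.

\medskip\noindent{\bf Theorem \ref{squares}:} If $|\go|=1$, then
$$\sum_{a,b}d_ad_bN_{ai}^b\left|\frac{\xi_{bj}}{d_b}-\go\frac{\xi_{aj}}{d_a}\right|^2=2c_j\big(m_jd_i-\re(\ol\go\xi_{ij})\big).$$

\medskip
The left side is a twisted Dirichlet form of the random walk ``tensor with $V_i$''. Expanding such a form is a standard device for Markov chains; for fusion algebras it occurs in work on amenability \cite{hi,ky}. Our contribution is to evaluate it on a column of the character table, and to observe that its vanishing says that $\eta_j\in\LKer^\go_{V_i}$. In \S3 this gives the theorem of Cohen and Westreich.

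\medskip\noindent{\bf Theorem \ref{main}:} If $|\go|=1$, then
$$F_j\chi_i=\go d_iF_j\iff\langle\chi_i,\eta_j\rangle=\go m_jd_i\iff\fC^j\subset\LKer^\go_{V_i}.$$
When these hold, $\go$ is a root of unity whose order divides $\dim H$.

\medskip
In \S4, which is not needed for Theorem \ref{main}, we reprove its principal application \cite[Th.~4.5]{cw}.

\medskip\noindent{\bf Theorem \ref{burnside}:} Suppose that a semisimple Hopf algebra $H$ over $\C$ is quasitriangular, is not commutative, and has no normal left coideal subalgebra besides $\C$ and $H$. Then no conjugacy class other than $\C$ has prime power dimension.

\medskip
In \cite{cw} the triangular case is reduced to groups by the classification of triangular semisimple Hopf algebras, and the factorizable case uses the finite order of the monodromy. We follow Burnside's argument in both cases at once and need neither result.

\section{Preliminaries}

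Let $k$ be an algebraically closed field of characteristic $0$. To give absolute values a meaning, fix a real closed subfield $k_0$ with $k=k_0(\sqrt{-1})$. Such a subfield exists by Artin--Schreier theory, and for $k=\C$ we take $k_0=\mathbb R$. Then $\ol\alpha$, $\re\alpha$ and $|\alpha|$ are defined as usual, and $\sum|\alpha_a|^2=0$ only if all $\alpha_a=0$. Everything below holds for any choice of $k_0$.

Let $H$ be a semisimple Hopf algebra over $k$ of dimension $d$, and let $\gL$ be its integral with $\langle\gep,\gL\rangle=1$. The antipodes of $H$ and $H^*$ are $S$ and $s$. For $p\in H^*$ and $h\in H$ put
$$p\har h=\sum h_1\langle p,h_2\rangle,\qquad h\hal p=\sum\langle p,h_1\rangle h_2.$$
Let $V_0=k,V_1,\dots,V_{n-1}$ be the irreducible $H$-modules, with dimensions $d_a$, characters $\chi_a$ and central primitive idempotents $E_a$. Write $N_{ai}^b$ for the multiplicity of $V_b$ in $V_a\ot V_i$. For a finite dimensional module $V$, let $R_V$ be the subcoalgebra of $H^*$ spanned by the matrix coefficients of $V$. It contains the character of $V$.

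We use the following standard facts (see \cite{mo,sc}).

\medskip\noindent{\bf (A)} \cite{lr1,lr2} We have $S^2=\Id$, and $d\gL$ is the character of the regular representation of $H^*$. In particular $\gL$ is cocommutative, so $\gL\hal q=q\har\gL$ and
\begin{equation}\label{hit}
x\har(\gL\hal q)=\gL\hal xq\qquad(x,q\in H^*).
\end{equation}
As in any finite dimensional Hopf algebra, $q\mapsto\gL\hal q$ is a bijection from $H^*$ to $H$.

\medskip\noindent{\bf (B)} \cite{la}, \cite[Cor.~4.6]{sc} The regular character $\gl=\sum d_a\chi_a$ is a two-sided integral of $H^*$, and the orthogonality relations hold:
\begin{equation}\label{orth}
\gL\hal d_as(\chi_a)=E_a,\qquad\langle s(\chi_a)\chi_b,\gL\rangle=\delta_{ab}.
\end{equation}

\medskip\noindent{\bf (C)} A subbialgebra $B$ of a finite dimensional Hopf algebra $A$ is a Hopf subalgebra, and $A$ is a free $B$-module \cite{nz}. Hence $\dim B$, and the order of any grouplike element of $A$, divide $\dim A$.

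\medskip
The characters span a semisimple subalgebra $R(H)$ of $H^*$ \cite{zh}. Let $F_0=\gl/d,F_1,\dots,F_{m-1}$ be its central primitive idempotents. Let $f_j$ be a primitive idempotent of the block $F_jR(H)\cong M_{m_j}(k)$, and put $c_j=d/\dim(f_jH^*)$. As in \cite{cw}, set
$$\fC_j=\gL\hal f_jH^*,\qquad\fC^j=\gL\hal F_jH^*,\qquad\eta_j=\gL\hal c_jF_j.$$
Here $\fC_j$ is a {\bf conjugacy class} and $\eta_j$ is a {\bf normalized class sum}. The {\bf generalized character table} has entries $\xi_{ij}=\langle\chi_i,\eta_j\rangle$.

The idempotent $F_j$ is a sum of $m_j$ orthogonal conjugates of $f_j$, so (A) gives $\langle F_j,d\gL\rangle=\dim(F_jH^*)=m_j\dim(f_jH^*)$. This and $F_j^2=F_j$ yield
\begin{equation}\label{eta}
\langle\gep,\eta_j\rangle=m_j,\qquad\langle F_jp,\eta_j\rangle=\langle p,\eta_j\rangle\qquad(p\in H^*).
\end{equation}

Finally, for $x=\sum\alpha_a\chi_a$ put $x^*=\sum\ol{\alpha_a}s(\chi_a)$, as in \cite{nr}. This is a conjugate-linear anti-automorphism of $R(H)$, and $\langle x^*x,\gL\rangle=\sum|\alpha_a|^2$ by \eqref{orth}. Thus $F_j^*$ is a central primitive idempotent with $F_j^*F_j\ne0$, and so $F_j^*=F_j$.

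\section{An identity for the generalized character table}

Fix $j$ and expand $c_jF_j=\sum_az_ad_as(\chi_a)$, with $z_a\in k$. From \eqref{orth} and from $F_j^*=F_j$ respectively, we get
\begin{equation}\label{expand}
\eta_j=\sum_az_aE_a,\qquad c_jF_j=\sum_a\ol{z_a}d_a\chi_a.
\end{equation}
So $\eta_j$ is central and acts on $V_a$ by the scalar $z_a=\xi_{aj}/d_a$.

\begin{theorem}\label{squares}
For every $i$ and every $\go\in k$ with $|\go|=1$,
$$\sum_{a,b}d_ad_bN_{ai}^b\,|z_b-\go z_a|^2=2c_j\big(m_jd_i-\re(\ol\go\xi_{ij})\big).$$
\end{theorem}

\begin{proof}
Put $w_{ab}=d_ad_bN_{ai}^b$. Counting dimensions in $V_a\ot V_i$, and comparing coefficients of $\chi_b$ in $\gl\chi_i=d_i\gl$, we find
$$\sum_bw_{ab}=d_id_a^2,\qquad\sum_aw_{ab}=d_id_b^2.$$
After the squares are expanded, the left side therefore becomes
$$2d_i\sum_ad_a^2|z_a|^2-2\re\Big(\ol\go\sum_{a,b}w_{ab}\ol{z_a}z_b\Big).$$
By \eqref{expand} and \eqref{eta}, the two sums here are
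\[
\langle c_jF_j,\eta_j\rangle=c_jm_j\qquad\text{and}\qquad\langle c_jF_j\chi_i,\eta_j\rangle=c_j\xi_{ij}.\qedhere
\]
\end{proof}

\begin{rema}\label{bound}
Choosing $\go$ with $\ol\go\xi_{ij}=|\xi_{ij}|$ recovers the inequality $|\xi_{ij}|\le m_jd_i$ of \cite[Th.~2.8]{cw}.
\end{rema}

\section{Generalized kernels}

Apply the functionals on $V$ to the second tensor factor in the definition of $\LKer_V^\go$. This shows that $h\in\LKer^\go_V$ if and only if $x\har h=\go\langle x,1\rangle h$ for all $x\in R_V$. By (A) we obtain, for $q\in H^*$,
\begin{equation}\label{dict}
\gL\hal q\in\LKer^\go_V\iff xq=\go\langle x,1\rangle q\quad\text{for all }x\in R_V.
\end{equation}

\begin{theorem}[Cohen--Westreich]\label{main}
Let $k$ be algebraically closed of characteristic $0$ and let $H$ be a semisimple Hopf algebra over $k$. Fix an irreducible character $\chi_i$, a central primitive idempotent $F_j$ of $R(H)$, and $\go\in k$ with $|\go|=1$. The following conditions are equivalent:

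\smallskip
{\rm (i)} $F_j\chi_i=\go\langle\chi_i,1\rangle F_j$.

\smallskip
{\rm (ii)} $\langle\chi_i,\eta_j\rangle=\go m_j\langle\chi_i,1\rangle$.

\smallskip
{\rm (iii)} $\fC^j\subset\LKer^\go_{V_i}$.

\smallskip\noindent
When they hold, $\go$ is a root of unity whose order divides $\dim H$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Evaluate both sides at $\eta_j$ and use \eqref{eta}.

\medskip
(ii)$\Rightarrow$(iii). The right side in Theorem \ref{squares} is zero, so $z_b=\go z_a$ whenever $V_b$ occurs in $V_a\ot V_i$. Hence $\eta=\eta_j$ acts on $V_a\ot V_i$ by the scalar $\go z_a$. That is,
$$\sum\eta_{(1)}\cdot u\ot\eta_{(2)}\cdot v=\go\,\eta\cdot u\ot v\qquad(u\in V_a,\ v\in V_i),$$
where $\Delta(\eta)=\sum\eta_{(1)}\ot\eta_{(2)}$. This holds for every $a$, and hence for all $u$ in the regular module $H$. Taking $u=1$ gives $\eta_j\in\LKer^\go_{V_i}$, which by \eqref{dict} means that
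\begin{equation}\label{coeff}
xF_j=\go\langle x,1\rangle F_j\qquad\text{for all }x\in R_{V_i}.
\end{equation}
Multiply on the right by any $p\in H^*$ and use \eqref{dict} again to get (iii).

\medskip
(iii)$\Rightarrow$(i). By \eqref{dict}, condition (iii) implies \eqref{coeff}. Take $x=\chi_i$, which commutes with $F_j$.

\medskip
For the last assertion, let $B$ be the unital subalgebra of $H^*$ generated by the subcoalgebra $R_{V_i}$. It is a Hopf subalgebra by (C). By \eqref{coeff}, the line $kF_j$ is a left $B$-module. Its character $g$ is a grouplike element of $B^*$, and $\langle x,g^r\rangle=\go^r\langle x,1\rangle$ for $x\in R_{V_i}$ and $r\ge1$. Since $R_{V_i}$ generates $B$, we have $g^r=1$ exactly when $\go^r=1$. So $\go$ has the same order as $g$. By (C) this order divides $\dim B$, which divides $\dim H$.
\end{proof}

\section{Applications}

In this section $k=\C$ and $(H,R)$ is quasitriangular. Write $R=\sum R^1\ot R^2=\sum r^1\ot r^2$. Since $S^2=\Id$, we have
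$$R\Delta(h)=\Delta^{\rm cop}(h)R,\quad(\Id\ot\Delta)R=R^{13}R^{12},\quad R^{-1}=(\Id\ot S)R.$$
The algebra $R(H)$ is now commutative. Thus $m_j=1$, $\fC_j=\fC^j$ and, by \eqref{eta}, $\chi_iF_j=\xi_{ij}F_j$. So the $i$-th row of the table lists the eigenvalues of the integer matrix $(N_{ai}^b)_{a,b}$. By Remark \ref{bound}, each $\xi_{ij}$ is therefore an algebraic integer all of whose conjugates have modulus at most $d_i$.

The next lemma is a case of \cite[Prop.~5.2]{eno2}, where it is deduced from the $S$-matrix of the Drinfeld center. We carry out that idea by a direct computation.

\begin{lemma}\label{integer}
The number $\xi_{ij}\dim(\fC_j)/d_i$ is an algebraic integer.
\end{lemma}

\begin{proof}
Let $M$ be a finite dimensional Yetter--Drinfeld module over $H$, with coaction $u\mapsto\sum u_{-1}\ot u_0$. Define an operator on $M\ot V_i$ by
$$T_M(u\ot v)=\sum R^2\cdot u_0\ot R^1u_{-1}\cdot v.$$
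It is the $H$-linear map $u\ot v\mapsto\sum u_{-1}\cdot v\ot u_0$ followed by the braiding. Since $S^2=\Id$, its partial trace over $M$ is $H$-linear too, and so is a scalar $\theta(M)$. For a second such module $M'$,
$$T_{M\ot M'}(u\ot u'\ot v)=\sum R^2\cdot u_0\ot r^2\cdot u'_0\ot r^1(R^1u_{-1})u'_{-1}\cdot v.$$
The partial trace of this operator over $M$ is $\theta(M)T_{M'}$, so $\theta(M\ot M')=\theta(M)\theta(M')$. Also $\theta$ is additive on exact sequences. It is thus a homomorphism on the Grothendieck ring of Yetter--Drinfeld modules, that is, of $D(H)$-modules. This ring is finitely generated as an abelian group, so each $\theta(M)$ is an algebraic integer.

Now $H$ is a Yetter--Drinfeld module under $\Delta$ and the adjoint action. The map $h\mapsto F_j\har h$ commutes with both, because $F_j$ is a trace and $S^2=\Id$. So we may take for $M$ its image $\fC_j$. The partial trace of $T_M$ over $V_i$ sends $h\in\fC_j$ to
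\begin{align*}
\sum\langle\chi_i,r^1R^1h_1\rangle R^2h_2S(r^2)&=\sum\langle\chi_i,h_2R^1r^1\rangle h_1R^2S(r^2)\\
&=\chi_i\har h=\xi_{ij}h,
\end{align*}
where the last step uses \eqref{hit}. Computing the full trace of $T_M$ in two ways gives $d_i\theta(\fC_j)=\xi_{ij}\dim\fC_j$.
\end{proof}

Recall that a left coideal subalgebra is {\it normal} if it is stable under the adjoint action, and that $\LKer_V=\LKer^1_V$ is a normal left coideal subalgebra \cite[\S2.1]{bu1}. The first paragraph of the next proof is Burnside's argument (see \cite[Ch.~3]{is}), which is also used in \cite[\S4]{cw} and \cite[\S7]{eno1}.

\begin{theorem}[Cohen--Westreich]\label{burnside}
Suppose that a semisimple Hopf algebra $H$ over $\C$ is quasitriangular, is not commutative, and has no normal left coideal subalgebra besides $\C$ and $H$. Then no conjugacy class other than $\fC_0=\C$ has prime power dimension, where $1$ counts as a prime power.
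\end{theorem}

\begin{proof}
Suppose that $j\ne0$ and that $\dim\fC_j$ is a power of a prime $\ell$. From $\gl F_j=0$ we get $1+\sum_{i>0}d_i\xi_{ij}=0$. Since $1/\ell$ is not an algebraic integer, some $i>0$ has $\ell\nmid d_i$ and $\xi_{ij}\ne0$. Put $\go=\xi_{ij}/d_i$. Both $d_i\go$ and $\dim(\fC_j)\go$ are algebraic integers, the latter by Lemma \ref{integer}. By coprimality so is $\go$. Its conjugates have modulus at most $1$ and their product is a nonzero integer. Hence $|\go|=1$, and Theorem \ref{main} applies.

Let $B$ and $g$ be as in the proof of that theorem. By \eqref{dict}, $\LKer_{V_i}$ is isomorphic to the space of invariants of $H^*$ under left multiplication by $B$. This space has dimension $d/\dim B$, because $H^*$ is free over $B$ and the left integrals of $B$ form a line. But $\LKer_{V_i}$ acts on the nontrivial module $V_i$ through $\gep$, so it is not $H$, and must be $\C$. Thus $B=H^*$.

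It follows that $g$ is a grouplike element of $H$ with $pF_j=\langle p,g\rangle F_j$ for all $p\in H^*$. Taking $p=\gl$ shows that $g\ne1$. Evaluating at $c_j\gL$ shows that $g=\eta_j$, so $g$ is central. The powers of $g$ then span a normal left coideal subalgebra different from $\C$. It must equal $H$, so $H$ is commutative, a contradiction.
\end{proof}

\begin{thebibliography}{ENO2}

\bibitem[B1]{bu1} S. Burciu, {\it Kernels of representations and coideal subalgebras of Hopf algebras}, Glasgow Math. J. 54 (2012), 107--119.

\bibitem[B2]{bu2} S. Burciu, {\it On an analogue of a Brauer theorem for fusion categories}, arXiv:1503.04601.

\bibitem[CW]{cw} M. Cohen and S. Westreich, {\it Character tables and normal left coideal subalgebras}, J. Pure Appl. Algebra 218 (2014), no.~10; arXiv:1212.5785. Statement numbers refer to the preprint dated April 2013.

\bibitem[ENO1]{eno1} P. Etingof, D. Nikshych and V. Ostrik, {\it Weakly group-theoretical and solvable fusion categories}, Adv. Math. 226 (2011), 176--205.

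\bibitem[ENO2]{eno2} P. Etingof, D. Nikshych and V. Ostrik, {\it On a necessary condition for unitary categorification of fusion rings}, arXiv:2102.13239.

\bibitem[HI]{hi} F. Hiai and M. Izumi, {\it Amenability and strong amenability for fusion algebras with applications to subfactor theory}, Internat. J. Math. 9 (1998), 669--722.

\bibitem[I]{is} I. M. Isaacs, {\it Character theory of finite groups}, Academic Press, 1976.

\bibitem[K]{ky} D. Kyed, {\it $L^2$-Betti numbers of coamenable quantum groups}, arXiv:0704.1582.

\bibitem[L]{la} R. G. Larson, {\it Characters of Hopf algebras}, J. Algebra 17 (1971), 352--368.

\bibitem[LR1]{lr1} R. G. Larson and D. E. Radford, {\it Finite dimensional cosemisimple Hopf algebras in characteristic $0$ are semisimple}, J. Algebra 117 (1988), 267--289.

\bibitem[LR2]{lr2} R. G. Larson and D. E. Radford, {\it Semisimple cosemisimple Hopf algebras}, Amer. J. Math. 110 (1988), 187--195.

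\bibitem[M]{mo} S. Montgomery, {\it Hopf algebras and their actions on rings}, CBMS Regional Conference Series in Mathematics 82, Amer. Math. Soc., 1993.

\bibitem[NR]{nr} W. D. Nichols and M. B. Richmond, {\it The Grothendieck algebra of a Hopf algebra, I}, Comm. Algebra 26 (1998), 1081--1095.

\bibitem[NZ]{nz} W. D. Nichols and M. B. Zoeller, {\it A Hopf algebra freeness theorem}, Amer. J. Math. 111 (1989), 381--385.

\bibitem[S]{sc} H.-J. Schneider, {\it Lectures on Hopf algebras}, Universidad Nacional de C\'ordoba, 1995.

\bibitem[Z]{zh} Y. Zhu, {\it Hopf algebras of prime dimension}, Internat. Math. Res. Notices (1994), no.~1, 53--59.

\end{thebibliography}

\end{document}
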